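\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cond}[Thm]{Condition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\centerdot}

\begin{document}

\begin{center}
\Large Drift operator in a viable market: how the profit from information grows with the number of assets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

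\begin{center}Abstract\end{center}
{\itshape
We consider an arbitrary expansion of an information flow and ask how much the better informed agent can earn. We prove that an expansion which keeps all markets viable does so uniformly. The logarithm of the wealth obtained with $k$ assets is at most of order $k^{2+\varepsilon}$ in probability, uniformly over $k$, the markets and the strategies. For portfolios with bounded returns the optimal exponent is $3/2$, and for continuous prices it is $1$. We assume neither the martingale representation property nor a particular form of the drift operator.
}

\section{Introduction}

When a filtration $\F$ is replaced by a larger filtration $\G$, a viable market may cease to be viable: the new information may produce unbounded profit with bounded risk. For a given market this can be decided from its characteristics in $\G$ \cite{KK}. For initial and progressive enlargements there are criteria covering all markets at once \cite{AFK,ACDJ}.

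The study of general enlargements through the drift operator $\Gamma$ is due to Song \cite{S1}. His main result (Theorem 4.4 and Corollary 4.5 there) gives sufficient conditions for viability in $\G$. It has two structural hypotheses: $\F$ has the martingale representation property, and $\Gamma$ has the classical form $\Gamma(X)=\varphi\bu[N,X]^{\F-p}$. He suggests that the first may be unnecessary. In \cite{S2,S3}, still under the representation property, he obtains a necessary and sufficient condition for \emph{full viability}, that is, for all viable markets to remain viable. In that setting a single deflator serves for all $\F$ local martingales. The wealth of the informed agent then has a bound which does not depend on the market.

In this paper we drop both hypotheses and keep a uniform bound. Full viability only says that each market, taken separately, has bounded profits. We show that it forces a bound common to all markets, polynomial in the number $k$ of assets (Theorem \ref{main}):
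\begin{center}
\begin{tabular}{l|c|c}
&upper bound on $\log V_T$&exponent that cannot be lowered\\ \hline
continuous prices&$k$&$1$\\
bounded returns&$k^{3/2}$&$3/2$\\
all portfolios&$k^{2+\varepsilon}$&$3/2$
\end{tabular}
\end{center}
The last bound is equivalent to full viability, and also to an explicit condition on $\Gamma$. For a drift operator of classical form, this gives Song's viability theorem without the representation property (Corollary \ref{classical}), once its positivity assumption is corrected (Remark \ref{poisson}).

The lower bounds (Theorem \ref{sharp}) show that a fully viable expansion need not have a common deflator. Bounds by the entropy of the information, such as those of \cite{ADI}, do not depend on $k$ and so cannot describe these examples. Jumps change the order of growth. An agent can know that a certain portfolio is almost riskless. This knowledge concerns a covariance, which has about $k^2$ coordinates, and it is nearly invisible in small markets. For portfolios with unbounded returns we do not determine the optimal exponent; we prove that it lies in $[3/2,2]$.

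Section \ref{voc} fixes the vocabulary and Section \ref{stat} states the results. Section \ref{instant} contains the finite dimensional estimates. Section \ref{proof} integrates them in time and proves the main theorem. Section \ref{examples} gives the examples.

\section{Vocabulary from stochastic calculus}\label{voc}

We work on $(\Omega,\mathcal A,\PP)$ with filtrations $\F\subset\G$ satisfying the usual conditions, and we use the calculus of \cite{JS}. The horizon $T$ is a bounded $\G$ stopping time.

\medskip\noindent\textbf{Integrals and projections.}
We write $H\bu X$ for the stochastic integral, $\cE$ for the stochastic exponential and $\theta\cdot x$ for the inner product. The superscripts $\F-p$ and $\G-p$ denote compensators under $\PP$.

\medskip\noindent\textbf{The drift operator.}
Hypothesis $(H')$ means that $X^T$ is a $\G$ semimartingale for every $\F$ local martingale $X$. It is then special, and $\Gamma(X)$ denotes its predictable finite variation part.

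\medskip\noindent\textbf{Results used below.}
\begin{enumerate}
\item[(R1)] A semimartingale with nonnegative components has a deflator (Definition \ref{def}) if and only if the terminal values of its nonnegative wealth processes starting from $1$ are bounded in probability. A deflator multiplied by such a wealth process is a supermartingale \cite{TS}.
\item[(R2)] A convex set of nonnegative random variables which is bounded in probability is bounded in $L^1(\Q)$ for some $\Q\sim\PP$ \cite[Lemma 2.3]{BS}.
\item[(R3)] Every finite set $F\subset\R^k$ carries a probability $\lambda_F$ such that $f(x)^2\le k\int f^2d\lambda_F$ for all $x\in F$ and all linear $f$ \cite{KW}.
\item[(R4)] For finitely many vectors $u_x$ in the unit ball of a real Hilbert space, there are random signs $\mathsf s_x$ such that $\|\sum\beta_xu_x\|\le2\,\E|\sum\beta_x\mathsf s_x|$ for all real $\beta_x$. This is Grothendieck's inequality, with the signs constructed in \cite{Kr}.
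\item[(R5)] A polynomial $P$ of degree at most two in independent symmetric signs satisfies $\|P\|_p\le(p-1)\|P\|_2$ for $p\ge2$ \cite{Bo}.
\end{enumerate}

\section{Viability under an expanded information flow}\label{stat}

\subsection{Basic setting and definitions}

\begin{Def}\label{def}
A \emph{market} is a finite dimensional $\F$ semimartingale $S$ with nonnegative components. A \emph{deflator} for $S$ in a given filtration is a strictly positive local martingale $Y$, with $Y_0=1$, such that $YS$ is a local martingale. Following \cite{S2}, the expansion is \emph{fully viable} if every market with an $\F$ deflator has a $\G$ deflator on $[0,T]$.
\end{Def}

Song uses special semimartingales with strictly positive components. This gives the same notion, because the proof of (i)$\Rightarrow$(ii) below uses only strictly positive local martingales.

Under $(H')$, let $\cV_k$ be the set of all nonnegative processes $V=1+H\bu X^T$, where $X$ is any $k$-dimensional $\F$ local martingale and $H$ is $\G$ predictable and integrable. Let $\cV_k^c$ be the subset obtained with continuous $X$. For $\kappa\ge1$, let $\cV_k^\kappa$ be the subset defined by $\Delta V\le\kappa V_-$.

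\subsection{A condition on the drift operator}

A \emph{mark system} is a finite family $(U^x)_{x\in E}$ of $\F$ adapted counting processes without common jumps. A \emph{clock} for it is an $\F$ predictable increasing process $A\le1$ such that $d(U^x)^{\F-p}=\nu_t(x)dA_t$ for all $x$. One can take $A=\exp(-\bar A)\bu\bar A$ with $\bar A=\sum_x(U^x)^{\F-p}$. Under (b) below, the $\G$ compensator on $[0,T]$ is $\nu'_t(x)dA_t$, where
\[
(\nu'_t(x)-\nu_t(x))\,dA_t=d\Gamma\big(U^x-(U^x)^{\F-p}\big)_t .
\]
For measures $\nu,\nu'$ and functions $h_1,h_2$ on $E$, put
\[
\mathfrak j(w)=\int\frac{w}{1+w}\,d\nu'-\int w\,d\nu,\qquad
J(h_1,h_2)=\sup\{\mathfrak j(w):w\in\operatorname{span}(h_1,h_2),\ w>-1\}.
\]
Maximizing at each point gives
\begin{equation}\label{hell}
0\le J(h_1,h_2)\le\sum_x\big(\sqrt{\nu'(x)}-\sqrt{\nu(x)}\big)^2 .
\end{equation}

\begin{Cond}\label{cond}\
\begin{enumerate}
\item[(a)] Hypothesis $(H')$ holds.
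\item[(b)] On $[0,T]$, the $\F$ and $\G$ compensators of every $\F$ adapted counting process are equivalent measures. For every continuous $\F$ local martingale $M$, $d\Gamma(M)=\gamma^Md\langle M\rangle$ for some $\gamma^M$.
\item[(c)] There is $\Q\sim\PP$ under which the variables
\[
\int_0^T(\gamma^M)^2d\langle M\rangle\qquad\text{and}\qquad\int_0^TJ(h_{1,t},h_{2,t})\,dA_t
\]
have uniformly bounded expectations. Here $M$ ranges over the continuous $\F$ local martingales. The second variable is computed with $\nu_t,\nu'_t$, for any mark system, any clock and any $\F$ predictable $h_{1,t}(x),h_{2,t}(x)$.
\end{enumerate}
\end{Cond}

\subsection{The main theorem}

\begin{Thm}\label{main}
For arbitrary filtrations $\F\subset\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The expansion is fully viable.
\item[(ii)] Condition \ref{cond} holds.
\item[(iii)] Hypothesis $(H')$ holds and, for every $\varepsilon>0$, the family
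\[
\{k^{-2-\varepsilon}\log^+V_T:\ k\ge1,\ V\in\cV_k\}
\]
is bounded in probability.
\end{enumerate}
In that case the following families are also bounded in probability, for every $\kappa\ge1$:
\[
\{k^{-3/2}\log^+V_T:\ k\ge1,\ V\in\cV_k^\kappa\},\qquad\{k^{-1}\log^+V_T:\ k\ge1,\ V\in\cV_k^c\}.
\]
\end{Thm}

Suppose that a $k$-dimensional market $S$ has an $\F$ deflator $Y$, and that $V\geq 0$ is a $\G$ wealth process of $S$ starting from $1$. Then $YV$ is a wealth process of $(Y,YS)$. So (iii) applies to $Y_TV_T$.

\begin{Thm}\label{sharp}\
\begin{enumerate}
\item There is a fully viable expansion with processes $V^k\in\cV_k^c$ such that $k^{-1}\log V^k_T\to\frac12\log2$ in probability.
\item For every positive sequence $u_k=o(k^{3/2})$, there is a fully viable initial enlargement with processes $V^k\in\cV_k^1$ such that $u_k^{-1}\log V_T^k\to\infty$ in probability along a subsequence.
\end{enumerate}
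\end{Thm}

\subsection{Drift operators of classical form}

\begin{Cor}\label{classical}
Suppose $(H')$, with $\Gamma(X)=\varphi\bu[N,X]^{\F-p}$ for all $\F$ local martingales $X$. Here $N$ is a vector valued $\F$ local martingale and $\varphi$ is $\G$ predictable. Let $\nu^N$ be the $\F$ compensator of the jump measure of $N$. Suppose that $1+\varphi_t\cdot z>0$ for $\nu^N$-almost all $(t,z)$ with $t\le T$, and that almost surely
\[
\mathfrak h=\int_0^T\varphi^\top d\langle N^c\rangle\varphi+\int_0^T\!\!\int\big(\sqrt{1+\varphi_t\cdot z}-1\big)^2\nu^N(dt,dz)<\infty .
\]
Then the expansion is fully viable.
\end{Cor}

\begin{proof}
For continuous $M$, the Kunita--Watanabe inequality gives $\int_0^T(\gamma^M)^2d\langle M\rangle\le\mathfrak h$. For a mark system, let $p_t(x,dz)$ be the $\F$ predictable conditional law of $\Delta N_t$ given a jump of $U^x$. Since $[N,(U^x)^{\F-p}]$ is a local martingale,
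\[
\nu'_t(x)=\nu_t(x)\int(1+\varphi_t\cdot z)\,p_t(x,dz).
\]
Moreover $\sum_x\nu_t(x)p_t(x,dz)dA_t\le\nu^N$ off $\{z=0\}$. This proves (b). By \eqref{hell} and the convexity of $(\sqrt y-1)^2$, we get $\int_0^TJ\,dA\le\mathfrak h$. So (c) holds with $d\Q/d\PP$ proportional to $(1+\mathfrak h)^{-1}$.
\end{proof}

\begin{Rem}\label{poisson}
In \cite{S1} it is assumed that $1+\varphi\cdot\Delta N\ge\mathsf u>0$, that $\sum(\varphi\cdot\Delta N)^2/\mathsf u$ is $\G$ locally integrable, and that the first term of $\mathfrak h$ is finite. The $\G$ compensator of the jump measure of $N$ is $(1+\varphi\cdot z)\nu^N$, by the computation above. Under our positivity assumption, these conditions therefore give $\int(\varphi\cdot z)^2d\nu^N<\infty$, hence $\mathfrak h<\infty$.

Positivity is needed under $\nu^N$, and not only along the paths. Let $\F$ be generated by a Poisson process $P$, and take $T=1$, $N_t=P_t-t$ and $\G=\F\vee\sigma(P_1)$, as in \cite[\S1.5]{AFK}. Then $1+\varphi_t=(P_1-P_{t-})/(1-t)$, and the hypotheses of \cite{S1} hold with $\mathsf u=1$. But after the last jump, which is a $\G$ stopping time, the price $\cE(N/2)$ decreases. So this market is not viable in $\G$. The same proviso applies to the criterion of \cite{S2}.
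\end{Rem}

\section{Estimates at a single instant}\label{instant}

In this section $E$ is a finite set, $\nu$ is a measure charging each point, and $\nu'$ is a random finite measure on $E$. We write $D(h)=\int h\,d(\nu'-\nu)$ and assume that, for some $\tau>0$,
\begin{equation}\label{hyp}
\E J(h_1,h_2)\le\tau\quad\text{for all deterministic }h_1,h_2 .
\end{equation}
By homogeneity we take $\tau=1$ in the lemmas and proofs. The constants $c,C>0$ depend only on the parameters $\alpha$ or $\kappa$, where these appear. We often use
\begin{equation}\label{elem}
w/(1+w)\ge w-2w^2\qquad(w\ge-1/2).
\end{equation}

\subsection{Shells}

Let $E_0,\dots,E_{\bar\jmath}$ be a partition of $E$ with $\nu(E_j)\le2^j$, and let $E_j=\emptyset$ for $j>\bar\jmath$. We call these sets shells, and write $E_{\le n}$, $E_{>n}$ for their unions. Put $\chi=2^{-5j/6}$ on $E_j$ and $\chi_n=2^{5n/6}\chi$. Note that $\int_{E_{\le n}}\chi_nd\nu\le10\cdot2^n$. The symbols $\xi_j$ denote independent symmetric signs, independent of everything else.

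\begin{Lemma}\label{mass}
There are an absolute constant $K$ and a random integer $n_0\ge0$, with $\E2^{n_0}\le3$, such that for all $n\ge n_0$
\[
\nu'(E_{\le n})\le K2^n,\qquad|D(\ind_{E_j})|\le K2^n2^{2(j-n)/3}\quad(j>n).
\]
\end{Lemma}

\begin{proof}
Put $h=\xi_j2^{-2j/3}$ on $E_j$, and $\bar J=\E_\xi J(h,\chi)$. Fix $n$ and set
\[
\delta_n=\max_{j>n}2^{2(n-j)/3}|D(\ind_{E_j})|,\qquad w=\tfrac1{64}\big(2^{2n/3}h+\tfrac1{18}\chi_n\big).
\]
With probability at least $2^{-32}/4$, we have both $\xi_j=1$ for $n-32<j\le n$ and $D(2^{2n/3}h\ind_{E_{>n}})\ge\delta_n$. We work on this event.

On $E_{\le n}$ we have $c\le w\le\chi_n$, because $2^{32/6}>36$. Since $|D(\chi_n\ind_{E_{>n}})|\le9\delta_n$, we have $D(w\ind_{E_{>n}})\ge\delta_n/128$. For $j>n$ we have $|w|\le2^{2(n-j)/3}/32$ on $E_j$, whence
\[
2\int_{E_{>n}}w^2d\nu'\le\frac1{512}\sum_{j>n}2^{4(n-j)/3}\big(2^j+|D(\ind_{E_j})|\big)\le2^n+\frac{\delta_n}{256}.
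\]
By \eqref{elem}, $\mathfrak j(w)\ge c(\nu'(E_{\le n})+\delta_n)-C2^n$. As $J\ge0$, it follows that $\nu'(E_{\le n})+\delta_n\le C(\bar J+2^n)$ for every $n$. Take for $n_0$ the least $n\ge0$ with $2^n\ge\bar J$.
\end{proof}

Call $\rho:E\to(0,\infty]$ a \emph{ranking} if $\nu(\rho\le u)\le u$ for all $u$. Apply the lemma to the dyadic level sets of $\min(\rho,\nu(E))/\tau$. We obtain a variable $m_0$ with
\begin{equation}\label{rankmass}
\E m_0\le3\tau,\qquad\nu'(\rho\le u)\le2K(u+m_0)\quad\text{for all }u\ge0 .
\end{equation}

\begin{Lemma}\label{scalar}
Let $n\ge n_0$ and $|h|\le c_j2^{-j/2}$ on $E_j$. Suppose that $c_j\le2^{(n-j)/3}$ for $j\le n$ and $\sum_{j>n}c_j^2\le1$. Then
\[
D(h\ind_{E_{>n}})^2\le C\big(J(h,\chi)+2^n\big).
\]
\end{Lemma}

\begin{proof}
We may suppose that $s=D(h\ind_{E_{>n}})\ge0$. For $l\ge n$ put $v=2^{l/2}h$ and $w=(v+\chi_l)/4$. On $E_{\le l}$ we have $|v|\le\chi_l$, so $0\le w\le\chi_l/2$. On $E_{>l}$ we have $|w|\le1/2$. By Lemma \ref{mass}, $\nu'(E_j)\le K2^j$ for $j\geq n$, and each of
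\[
\int_{E_{>l}}v^2d\nu',\qquad\int_{E_{>l}}\chi_l^2d\nu',\qquad|D(\chi_l\ind_{E_{>l}})|,\qquad\sum_{n<j\le l}|D(v\ind_{E_j})|
\]
is at most $C2^l$. Hence $J(h,\chi)\ge\mathfrak j(w)\ge2^{l/2}s/4-C2^l$. Choose $l\geq n$ with $2^l$ comparable to $J(h,\chi)+2^n$.
\end{proof}

\subsection{A matrix inequality}

Lemma \ref{scalar} tests one function, fixed in advance, at a random level $n$. The next lemma will allow the function to depend on $\nu'$ as well. The weights in its proof are suggested by the theory of weighted Hankel matrices \cite[Chapter 6]{Pe}.

\begin{Lemma}\label{matrix}
Let $\mathbb H=\mathbb H_1\oplus\dots\oplus\mathbb H_{\bar\jmath}$ be a finite dimensional Hilbert space. Let $a\in\{1,\dots,\bar\jmath\}$ be random, and let $\beta,v$ be square integrable $\mathbb H$-valued variables with $\beta_j=v_j=0$ for $j<a$. Suppose that, for each $i$, the vector $(v_j)_{j\ge i}$ lies on $\{a\le i\}$ in a fixed subspace of dimension at most $d$. For an interval $I$ of indices, put
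\[
\omega(I)=\sup\{\E[\ind_{\{a\in I\}}\langle z,\beta\rangle^2]:\ \|z\|\le1,\ z_j=0\text{ for }j\notin I\}.
\]
Let $W$ be the maximum of $\sum\omega(I)$ over the partitions of $\{1,\dots,\bar\jmath\}$ into intervals. Then
\[
\E\langle\beta,v\rangle\le C\sqrt{d\,W\,\E\|v\|^2}.
\]
\end{Lemma}

\begin{proof}
Let $W_j$ be the same maximum for $\{1,\dots,j\}$, with $W_0=0$. Put $t_j=W_j+j\eta$ with $\eta>0$. Then $\omega([i,j])\le t_j-t_{i-1}$.

Regard $\beta$ and $v$ as the operators $z\mapsto\langle z,\beta\rangle$ and $z\mapsto\langle z,v\rangle$ from $\mathbb H$ into $L^2$. Their rows are the outcomes, which we place at $t_{a-1}$. The columns of $\mathbb H_j$ are placed at $t_j$. For $u,\ell>0$, let $\beta_{u,\ell}$ and $v_{u,\ell}$ be the blocks given by
\[
\ell/2<u-t_{a-1}\le\ell,\qquad\ell/2<t_j-u\le\ell .
\]
The definition of $\omega$ gives the operator norm bound $\|\beta_{u,\ell}\|^2\le2\ell$. By scaling, the set of $(u,\ell)$ selecting a given entry with $j\ge a$ has the same mass $c_0>0$ under $du\,d\ell/\ell^2$, whatever the entry. With $\|\cdot\|_1$ the trace norm,
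\[
c_0\E\langle\beta,v\rangle=\iint\operatorname{tr}(\beta_{u,\ell}^*v_{u,\ell})\frac{du\,d\ell}{\ell^2}\le\sqrt2\iint\ell^{-1/2}\|v_{u,\ell}\|_1\frac{du\,d\ell}{\ell}.
\]
Let $G_u$ be the block $t_{a-1}<u<t_j$ of $v$, with entries multiplied by $(u-t_{a-1})^{-1/4}(t_j-u)^{-1/4}$. It has rank at most $d$. The number $\ell^{-1/2}\|v_{u,\ell}\|_1$ is at most the trace norm of the corresponding block of $G_u$. For $\ell\in\ell_02^{\mathbb Z}$ these blocks have disjoint rows and disjoint columns. So the integral in $\ell$ is at most $\|G_u\|_1\le\sqrt d\,\|G_u\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Finally, $\int_s^t(u-s)^{-1/2}(t-u)^{-1/2}du=\pi$ gives $\int_0^{t_{\bar\jmath}}\|G_u\|_2^2du=\pi\E\|v\|^2$. Apply the Cauchy--Schwarz inequality in $u$ and let $\eta\to0$.
\end{proof}

\subsection{Arbitrary returns}

From now on $E\subset\R^k$, and $f$ denotes a linear function on $\R^k$.

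\begin{Prop}\label{general}
For every $\varepsilon>0$ there is $\alpha\in(0,1/8]$, depending only on $\varepsilon$, with the following property. There are a deterministic ranking $\rho$ and a variable $m>0$ with $\E m\le6\tau$ such that, with $\zeta=\max(1,m/\rho)$,
\[
\Psi(f):=\int\Big[\Big(\frac{1+f}{\zeta}\Big)^\alpha-1\Big]d\nu'-\alpha\int f\,d\nu\le Ck^{2+\varepsilon}m
\]
for all $f$ with $f\ge-1$ on $E$. Moreover $\rho$ is a Borel function of $\nu$, and $m$ is a Borel function of $(\nu,\nu',\tau)$.
\end{Prop}

\begin{proof}
Let $\alpha\in(0,1/8]$ and an integer $L\ge1$ be given, and put $\Lambda=2^L$. They are chosen in Step 4, and no constant depends on $L$. The Borel dependence will be clear from the construction.

\medskip\noindent\textit{Step 1. Ordering the points.}
Fix a measure $\lambda_F$ as in (R3) for every $F\subset E$. Remove mass from $\nu$ continuously, at rate $\lambda_F$, where $F$ is the set of points not yet exhausted. This yields $\nu=\int_0^{\nu(E)}\lambda_rdr$. The time $\rho(x)$ at which $x$ is exhausted is a ranking. For $r<\rho(x)$,
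\begin{equation}\label{design}
f(x)^2\le k\int f^2d\lambda_r,\qquad|f(x)|\le k\int|f|\,d\lambda_r .
\end{equation}
The second inequality follows from the first, applied to a point of $F$ where $|f|$ is largest.

Split each point into copies. The shell $E_0$ carries the mass removed during $(0,1]$, and $E_j$ the mass removed during $(2^{j-1},2^j]$. Split $\nu'$ in the same proportions. Assumption \eqref{hyp} survives: by concavity of $w/(1+w)$, averaging $h_1,h_2$ over the copies of each point can only increase $J$.

For $j\ge1$ put $q_j=\int_{E_{j-1}}f^2d\nu$ and $\|f\|_j^2=4kq_j$. By \eqref{design},
\begin{equation}\label{sup}
f^2\le2^{-j}\|f\|_j^2\quad\text{on }E_{\ge j}.
\end{equation}
Let $\mathbb H_j$ be the Hilbert space defined by the seminorm $\|\cdot\|_j$. On $E_j$ we can write $f(x)=2^{-j/2}\langle f,u(x)\rangle_j$, with $u(x)$ in the unit ball of $\mathbb H_j$. Put $\bar u=(u,u\otimes u)/\sqrt2$ and define, with $0/0=0$,
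\[
\mathsf S_n=\sum_{j>n}2^{-2\alpha(j-n)}2^{-j}\|D(\bar u\ind_{E_j})\|^2,\qquad
\mathsf R_n=\sup_f\frac{D(f\ind_{E_{>n+2L+1}})^2}{\sum_{j>n+2L+1}\|f\|_j^2}.
\]

\medskip\noindent\textit{Step 2. Choosing a level.}
Put $\mathsf X_n=\mathsf S_n+\mathsf R_n/(kL)$. We claim that, for every integer valued function $n\ge n_0$ of $\nu'$ with $\E2^n<\infty$,
\begin{equation}\label{level}
\E\mathsf X_n\le C_1\E2^n .
\end{equation}

For $\mathsf S_n$, take the signs $\mathsf s$ of (R4) for the vectors $\bar u(x)$. Put $h=\xi_j\mathsf s\,2^{-\alpha j-j/2}$ on $E_j$ for $j\ge1$, and $h=0$ on $E_0$. Lemma \ref{scalar} applies to $(4^\alpha-1)^{1/2}2^{\alpha n}h$, and $J(h,\chi)$ is unchanged by this rescaling. Averaging over the signs gives $\mathsf S_n\le C(\E_{\xi,\mathsf s}J(h,\chi)+2^n)$. Now use \eqref{hyp}.

For $\mathsf R_n$, we use Lemma \ref{matrix} with $a=n+1$ and $\beta_j=2^{-j/2}D(u\ind_{E_j})$ for $j\ge a$. On $\{n\ge\bar\jmath\}$ we set $\beta=v=0$ and $a=\bar\jmath$. Let $I_1<I_2<\cdots$ be a partition into intervals, and let $z^i$ be supported by $I_i$ with norm at most $1$. Put $h=0$ on $E_0$ and
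\[
h=\xi_i2^{-i/3}2^{-j/2}\langle z^i_j,u\rangle_j\quad\text{on }E_j,\ j\in I_i .
\]
When $a\in I_i$, Lemma \ref{scalar} applies to $2^{i/3}h/2$. Averaging over $\xi$ gives $\langle z^i,\beta\rangle^2\le C(\E_\xi J(h,\chi)+2^n)$. Hence $W\le C\E2^n$; in particular $\beta$ is square integrable.

Let $v_j=f$ for $j>n+2L+1$ and $v_j=0$ otherwise, where $f$ is the maximizer in $\mathsf R_n$, normalized by $\langle\beta,v\rangle=\|v\|^2=\mathsf R_n$. Then $\|v\|\le\|\beta\|$. On $\{a\le i\}$, the vector $(v_j)_{j\ge i}$ is determined linearly by $f$ once its starting index is known, and there are at most $2L+2$ starting indices. So we can take $d=k(2L+2)$. The lemma gives $\E\mathsf R_n\le CkL\,\E2^n$, and \eqref{level} follows.

Now let $n$ be the first level $\ge n_0$ with $\mathsf X_n\le4C_12^n$. Then $n\le\max(n_0,\bar\jmath)$. Applying \eqref{level} to $\max(n_0,n-1)$ gives $\E[2^n;n>n_0]\le\frac12\E2^n$. So $m=2^n$ satisfies $\E m\le6$, and
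\begin{equation}\label{good}
\mathsf S_n\le Cm,\qquad\mathsf R_n\le CkLm .
\end{equation}
The rest of the proof is deterministic.

\medskip\noindent\textit{Step 3. The small jumps.}
Put $r_0=\Lambda m$ and $\vartheta=k\Lambda^{2\alpha-1/2}$. We shall have $\vartheta$ small; in particular $\Lambda\ge k^2$. Divide $E$ into
\[
\mathbf L=E_{\le n+L},\qquad\mathbf M=E_{>n+L}\cap E_{\le n+2L},\qquad\mathbf F=E_{>n+2L}.
\]
Define $b,y,z\ge0$ and $t$ by
\[
\int_{\mathbf L}|f|d\nu=r_0b,\qquad\int_{\mathbf M}f^2d\nu=kr_0y^2,\qquad\int_{\mathbf F}f^2d\nu=r_0z^2,\qquad t=1+b+y .
\]
Integrating \eqref{design} in $r$ gives
\begin{equation}\label{lone}
|f(x)|\le kr_0b/\min(\rho(x),r_0).
\end{equation}
Consequently $q_{n+L+1}\le2kr_0b^2$, and $1+|f|\le kt$ on $\mathbf M$. By \eqref{sup}, $f^2\le2k^2y^2/\Lambda$ on $\mathbf F$, so that $1+|f|\le2t$ there.

We use \eqref{good} for the linear term. On the shells $n+L<j\le n+2L+1$ we use $\mathsf S_n$ and the Cauchy--Schwarz inequality, and beyond them we use $\mathsf R_n$:
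\begin{equation}\label{linear}
\begin{aligned}
|D(f\ind_{\mathbf M\cup\mathbf F})|&\le C\Lambda^{2\alpha}\sqrt{km}\,\sqrt{q_{n+L+1}+kr_0y^2}+Ck\sqrt{Lmr_0}\,z\\
&\le C\vartheta r_0(b+y+z).
\end{aligned}
\end{equation}

The tensor part of $\mathsf S_n$ gives $|D(f^2\ind_{E_j})|\le Ck2^{(\alpha-1/2)(j-n)}q_j$. For small $\vartheta$, this is at most $q_j/4$ when $j>n+L$, and at most $q_j/(4k)$ when $j>n+2L$. Summing over the shells,
\[
\int_{\mathbf M}f^2d\nu'\ge kr_0\big(\tfrac34y^2-\tfrac12b^2\big),\qquad\int_{\mathbf F}f^2d\nu'\ge r_0\big(\tfrac34z^2-\tfrac14y^2\big).
\]
Put $\Phi(s)=s^2/(1+|s|)$. The bounds on $1+|f|$, and $(y+z)^2\ge2t(y+z)-t^2$, yield
\begin{equation}\label{coercive}
\int_{\mathbf M\cup\mathbf F}\Phi(f)d\nu'\ge r_0\Big(\frac{y^2+z^2}{4t}-\frac b2\Big)\ge r_0\Big(\frac{y+z}8-1-b\Big).
\end{equation}

\medskip\noindent\textit{Step 4. Conclusion.}
There is $c_1\in(0,\alpha/4]$ such that $(1+s)^\alpha-1\le\alpha s-c_1\Phi(s)$ for $s\ge-1$. Since $\zeta\ge1$, \eqref{linear} and \eqref{coercive} bound the contribution of $\mathbf M\cup\mathbf F$ to $\Psi(f)$ by
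\[
C\vartheta r_0(b+y+z)-c_1r_0\big(\tfrac18(y+z)-1-b\big).
\]
On $\mathbf L$ we use three facts: $-f\le2-|f|$; $\nu'(\mathbf L)\le Kr_0$; and $(1+f)/\zeta\le1+k\Lambda b$, which follows from \eqref{lone}. With Young's inequality, the contribution of $\mathbf L$ is at most
\[
Kr_0(k\Lambda b)^\alpha+4\alpha r_0-\alpha r_0b\le Cr_0(k\Lambda)^{2\alpha}-\alpha r_0b/2 .
\]
Choose the least $L$ for which $\vartheta$ is below a sufficiently small constant, depending only on $\alpha$. Then $b,y,z$ have nonpositive coefficients in the sum, and $\Lambda\le Ck^{2/(1-4\alpha)}$. Thus $\Psi(f)\le Cm\Lambda(k\Lambda)^{2\alpha}$. This is at most $Ck^{2+\varepsilon}m$ when $\alpha$ is small enough.
\end{proof}

\subsection{Bounded returns}

\begin{Prop}\label{bounded}
Let $\Psi_0(f)=\int(\sqrt{1+f}-1)d\nu'-\frac12\int f\,d\nu$. Then
\[
\E\sup\{\Psi_0(f):-1\le f\le\kappa\text{ on }E\}\le Ck^{3/2}\tau .
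\]
\end{Prop}

\begin{proof}
We first estimate a single function $h$ with $|h|\le B$. Put $v=\int h^2d\nu$ and $J_h=J(h,h^2)$. The choice $w=h^2/(2B^2)$ gives $\int h^2d\nu'\le\frac32v+3B^2J_h$. The choice $w=\pm sh$, with $0<s\le1/(2B)$, then gives $s|D(h)|\le\frac52J_h+3s^2v$ by \eqref{elem}. Optimizing in $s$,
\begin{equation}\label{huber}
|D(h)|\le C\big(\sqrt{vJ_h}+BJ_h\big).
\end{equation}

We may suppose that $E$ spans $\R^k$. Choose coordinates in which $\int xx^\top d\lambda_E$ is the identity and $\int xx^\top d\nu=\operatorname{diag}(v_1,\dots,v_k)$. Then $|x|\le\sqrt k$ on $E$, and each admissible $f=\theta\cdot x$ has $|\theta|\le\kappa$. Put $\sigma^2=\int f^2d\nu=\sum v_i\theta_i^2$.

Let $\mathsf s$ be the signs of (R4) for the vectors $x/\sqrt k$, and put
\[
a=\sum_{i=1}^k\big(J_{x_i}+\E_{\mathsf s}J_{x_i\mathsf s}\big),\qquad\text{so that }\E a\le2k .
\]
We have $D(f)=\sum\theta_iD(x_i)$ and $D(f^2)=\sum\theta_i\,\theta\cdot D(x_ix)$. Also $|D(x_ix)|\le2\sqrt k\,\E_{\mathsf s}|D(x_i\mathsf s)|$. Hence \eqref{huber} gives
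\[
|D(f)|\le C(\sigma\sqrt a+\sqrt k\,a),\qquad|D(f^2)|\le C(\sigma\sqrt{ka}+ka)\le\sigma^2/2+C_2ka .
\]
Now $\Psi_0(f)\le\frac12D(f)-c\int f^2d\nu'$. If $\sigma^2\le4C_2ka$, the first term is at most $C\sqrt k\,a$. Otherwise $\int f^2d\nu'\ge\sigma^2/4$, and maximizing in $\sigma$ gives the same bound. Take expectations.
\end{proof}

\section{The proof of the main theorem}\label{proof}

For a mark system satisfying Condition \ref{cond}(b), the symbols $\sum$ and $\prod$ below run over its jumps $(s,x)$ up to the current time, stopped at $T$. Let $y\ge0$ be $\G$ predictable, with $\int_0^T\!\int|y-1|d\nu'dA<\infty$. Put $B=\int\!\int(y-1)d\nu'dA$. Then
\begin{equation}\label{expo}
\Upsilon=e^{-B}\prod y_s(x)\quad\text{is a $\G$ supermartingale.}
\end{equation}
Indeed, $M=\sum(y-1)-B$ is a local martingale, and $\Upsilon$ is the stochastic exponential of $e^{-\Delta B}\bu M$ minus the increasing process with jumps $e^{-\Delta B}(e^{\Delta B}-1-\Delta B)$.

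\subsection{Consequences of full viability}

\begin{Lemma}\label{ab}
Full viability implies Condition \ref{cond}(a) and (b).
\end{Lemma}

\begin{proof}
An $\F$ local martingale is locally a difference of two strictly positive martingales. These have $\G$ deflators, so (a) holds.

Let $M$ be a local martingale with bounded jumps. For small $c$, the market $\cE(cM)$ has a $\G$ deflator. By (R1), every increasing process $H\bu M^T$ vanishes. Take $M=U-U^{\F-p}$ for a counting process $U$. If one of the two compensators of $U$ vanishes on a $\G$ predictable set $F\subset[0,T]$, then $\ind_F\bu M$ is monotone, hence null. So the other compensator vanishes on $F$ too.

For continuous $M$, a part of $\Gamma(M)$ singular to $d\langle M\rangle$ would likewise give a nonzero increasing integral.
\end{proof}

Let $\mathcal T$ be the set of finite, increasing, $\G$ predictable processes $g$, null at $0$ and stopped at $T$, with the following properties. First, $\Delta g\le2$. Second, there are a two-dimensional $\F$ local martingale $X$ with bounded jumps and a $\G$ predictable $\theta$ such that $V=\cE(\theta\bu X^T)>0$ and $e^g/V$ is a $\G$ supermartingale.

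\begin{Lemma}\label{tests}
Under (a) and (b), each variable in Condition \ref{cond}(c) is, up to a factor $4$, an increasing limit of variables $g_T$ with $g\in\mathcal T$.
\end{Lemma}

\begin{proof}
For continuous $M$, take $\theta=\frac12\gamma^M\ind_{\{|\gamma^M|\le l\}}$ and $g=\theta^2\bu\langle M\rangle^T$. Then $e^g/V$ is a positive local martingale. Let $l\to\infty$.

For a mark system we may suppose that $|h_i|\le1$. Put $X_i=\sum_xh_i(x)\bu(U^x-(U^x)^{\F-p})$. Enumerate the rational pairs, starting with $(0,0)$. Among the first $l$, choose predictably the pair $\theta$ which maximizes $\mathfrak j(w)$ subject to $w=\theta_1h_1+\theta_2h_2>-1$. Put $g=\int\mathfrak j(w)dA$, stopped at $T$. Then $g$ is increasing, $\Delta g\le2$ by \eqref{hell}, and $g_T$ increases to $\int_0^TJ\,dA$ as $l\to\infty$.

Let $\hat w=\Delta A\int w\,d\nu$, which is $>-1$ and summable. The strategy $\theta/(1+\hat w)$ gives
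\[
V=\Big(\prod(1+w)\Big)\exp\Big(-\int\!\!\int w\,d\nu\,dA\Big)\,R,
\]
where $R$ is the product of the factors $e^{\hat w}/(1+\hat w)\ge1$ over the jump times of $A$. So $R$ is increasing, and $e^g/V$ is a supermartingale by \eqref{expo} with $y=1/(1+w)$.
\end{proof}

\begin{Lemma}\label{glue}
Under full viability, the convex hull of $\{g_T:g\in\mathcal T\}$ is bounded in probability.
\end{Lemma}

\begin{proof}
We use a gliding hump argument. Suppose the contrary. Then there are $\delta>0$ and finite convex combinations such that
\[
\PP\Big(\sum_ip_{n,i}\,g^{n,i}_T\ge32n2^n\Big)\ge2\delta\qquad(n\ge1).
\]
For each $n$, choose a finite partition of the time interval into deterministic cells. We take it so fine that, outside an event of probability $\delta$, every increment of every $g^{n,i}$ over a cell is at most $3$. Let $\Omega_n$ be the event where this and the inequality above hold, so that $\PP(\Omega_n)\ge\delta$.

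On an auxiliary probability space, independently for all $n$ and all cells, offer each cell of stage $n$ to the index $(n,i)$ with probability $2^{-n}p_{n,i}/8$, and otherwise to no index. Let $B_{n,i}$ be the set of times offered to $(n,i)$ and not offered at any other stage. These sets are disjoint. Put $G_n=\sum_i(\ind_{B_{n,i}}\bu g^{n,i})_T$.

Fix an outcome in $\Omega_n$, with $n\ge12$. Before the removals, this sum consists of independent terms in $[0,3]$ and has mean at least $4n$. By Chebyshev's inequality it is at least $2n$ with probability at least $3/4$. Each time is removed with probability at most $1/8$. By Markov's inequality, at most half of the sum is removed with conditional probability at least $3/4$. Hence $G_n\ge n$ with auxiliary probability at least $1/2$. By Fatou's lemma and Fubini's theorem, we can fix the offers so that $\PP(\sum_nG_n=\infty)>0$.

Rescale the associated martingales $X^{n,i}$ by strictly positive $\F$ predictable integrands, so that their jumps are at most $1/2$ and their $\mathcal H^2$ norms are summable. Put $X=\sum\ind_{B_{n,i}}\bu X^{n,i}$. The market $(\cE(X_1),\cE(X_2))$ has a $\G$ deflator $Z$.

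Let $V^{(l)}$ be the wealth obtained by using $\theta^{n,i}$ on $B_{n,i}$ for all $n\le l$. Write $e^{g^{n,i}}/V^{n,i}=\cE(L^{n,i})$, where $L^{n,i}$ is a local supermartingale. Since the sets are disjoint,
\[
\exp\Big(\sum_{n\le l}G_n\Big)\Big/V^{(l)}_T=\cE\Big(\sum_{n\le l,\,i}\ind_{B_{n,i}}\bu L^{n,i}\Big)_T ,
\]
which has expectation at most $1$. Also $\E[Z_TV_T^{(l)}]\le1$. The Cauchy--Schwarz inequality gives $\E[Z_T^{1/2}\exp(\frac12\sum_{n\le l}G_n)]\le1$ for all $l$. This is a contradiction.
\end{proof}

\subsection{Conditioning on the smaller filtration}

Assume Condition \ref{cond}, and let $C_\Q$ be the bound in (c). Fix a mark system and a clock. Let $\mathfrak m$ be the finite measure $\ind_{\{t\le T\}}dA_t\,d\Q$. Let $\pi_t$ be the conditional law of $\nu'_t$ under $\mathfrak m$, given the $\F$ predictable $\sigma$-field. Put
\[
\tau_t=1+\sup_{h_1,h_2}\int J(h_1,h_2)\,d\pi_t .
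\]
The function $J$ is lower semicontinuous in $(h_1,h_2)$, so rational functions suffice in the supremum. Among finitely many rational pairs, the best one can be chosen $\F$ predictably. Hence (c) and monotone convergence give
\begin{equation}\label{tau}
\int\tau\,d\mathfrak m\le1+C_\Q .
\end{equation}
For $\mathfrak m$-almost every $(t,\omega)$, Section \ref{instant} applies to $\nu_t$, $\pi_t$ and $\tau_t$. By (b), the marks with $\nu_t(x)=0$ may be discarded. The constant in \eqref{tau} does not depend on the mark system.

\subsection{The large jumps}

\begin{Lemma}\label{large}
Assume Condition \ref{cond} and fix $C_3<\infty$. Consider all mark systems and clocks, all $\F$ predictable rankings $\rho_t$ for $\nu_t$, and all $\G$ predictable $m\ge0$ with $\int m\,d\mathfrak m\le C_3$. The variables
\[
\Xi=\sum_{s\le T}\log^+\big(m_s/\rho_s(x)\big)
\]
are bounded in probability.
\end{Lemma}

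\begin{proof}
By \eqref{rankmass} and \eqref{tau}, the integrals $\int\nu'_t(\rho_t\le m_t)\,d\mathfrak m$ are uniformly bounded. By Lenglart's inequality, the number of jumps with $\rho\le m$ is bounded in probability. It remains to show that the largest value of $m/\rho$ at a jump is bounded in probability.

Suppose not. Then for some $\delta>0$ and every $n\geq1$ there is a system in which, with probability at least $\delta$, some jump has $\rho^n\le8^{-n}m^n$. Pass to the common clock $A=\sum2^{-n}A^n$ by multiplying $\nu^n$, $\nu'^n$, $\rho^n$ and $m^n$ by $dA^n/dA$. Where this density vanishes no jump occurs, and we set $\rho^n=\infty$. Put $m=\sum2^{-n}m^n$, so that $\int m\,d\mathfrak m\le C_3$.

The first $l$ systems form a single mark system, whose marks are tuples. Let $R^l$ be the minimum of $2^n\rho^n$ over the components $n\le l$ which jump. It is a ranking, since $\sum2^{-n}u\le u$. By the first paragraph, the number of times $s\leq T$ with $R^l_s\le m_s$ is bounded in probability. This number increases with $l$, so its limit is almost surely finite.

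The expected number of times with $R^l_s\le u$ is at most $u\,\E A_\infty\le u$. Hence $R=\inf_lR^l$ is almost surely positive at all times. Also $m$ is finite at the jump times. Therefore $\inf R_s/m_s>0$ over these times, almost surely.

But on the $n$th event above, some jump has $R_s\le4^{-n}m^n_s\le2^{-n}m_s$. Infinitely many of these events occur with probability at least $\delta$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\noindent\textbf{(i)$\Rightarrow$(ii).} Combine Lemmas \ref{ab}, \ref{tests} and \ref{glue} with (R2).

\medskip\noindent\textbf{(iii)$\Rightarrow$(i).} Let $Y$ be an $\F$ deflator of $S$. By (iii) and (R1), the local martingale $(Y,YS)$ has a $\G$ deflator $Z$ on $[0,T]$. Then $ZY$ is a $\G$ deflator of $S$.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iii), and the two other bounds.}
Uniform bounds in probability pass to limits in probability. We use this twice.

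First replace $V$ by $(1+V)/2=\cE(\theta\bu X^T)$. Then approximate $\theta$ by $(1-1/l)\theta\ind_{\{|\theta|\le l\}}$. We may thus suppose that $|\theta|\le l$ and $\theta\cdot\Delta X\ge-1+1/l$ on $[0,T]$. For $V\in\cV_k^\kappa$, we also have $\theta\cdot\Delta X\le\kappa$.

Next let $\psi_p:\R^k\to\R^k$ be a finite valued Borel map. It vanishes outside $\{1/p\le|x|\le p\}$ and is within $p^{-2}$ of the identity on this set. The nonzero values of $\psi_p(\Delta X)$ define a mark system with $E\subset\R^k$. Put
\[
X^p=X_0+X^c+\sum_{x\in E}x\big(U^x-(U^x)^{\F-p}\big).
\]
Then $X^p\to X$ locally in $\mathcal H^1(\F)$. Indeed, dominated convergence applies to the quadratic variation for jumps of size at most $1$, and to the variation for the others. By $(H')$ and the closed graph theorem, $M\mapsto M^T$ is continuous from $\mathcal H^1(\F)$ into the $\G$ semimartingales with \'Emery's topology. So $(\theta\bu X^p)_T\to(\theta\bu X)_T$ in probability.

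Put $f_s(x)=\theta_s\cdot x$. For large $p$ we have $f\ge-1+1/(2l)$ at all jumps up to $T$, and $f\le\kappa+1$ in the bounded case. By (b), these inequalities hold for $\nu_s\,dA_s$-almost all $(s,x)$ with $s\le T$. The explicit formula for $\cE$ and dominated convergence show that $\log V_T$ is the limit in probability of $\log\cE(\theta\bu X^c)_T+\mathcal L$, where
\[
\mathcal L=\sum_{s\le T}\log(1+f_s(x))-\int_0^T\!\!\int f_s\,d\nu_s\,dA_s .
\]
We bound the two terms separately. Every $\Upsilon$ below is a nonnegative supermartingale starting from $1$, so that $\PP(\log\Upsilon_T>u)\le e^{-u}$.

\textit{The continuous term.} An $\F$ predictable rotation turns $X^c$ into $k$ strongly orthogonal local martingales $M_i$. It\^o's formula and $\theta\gamma/2-\theta^2/8\le\gamma^2/2$ give
\[
\log\cE(\theta\bu X^c)_T\le2\log\Upsilon_T+\sum_{i=1}^k\int_0^T(\gamma^{M_i})^2d\langle M_i\rangle .
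\]
The sum has $\Q$-expectation at most $kC_\Q$. This proves the bound for $\cV^c_k$.

\textit{The jump term.} Take $\rho_t$ and $m_t$ from Proposition \ref{general}. They are $\F$ predictable and $\G$ predictable respectively, and $\int m\,d\mathfrak m\le6(1+C_\Q)$. Apply \eqref{expo} with $y=((1+f)/\zeta)^\alpha$:
\[
\alpha\mathcal L=\log\Upsilon_T+\alpha\Xi+\int_0^T\Psi(f_s)dA_s\le\log\Upsilon_T+\alpha\Xi+Ck^{2+\varepsilon}\int_0^Tm\,dA .
\]
With Lemma \ref{large}, this proves (iii).

In the bounded case take $y=\sqrt{1+f}$. Then $\mathcal L/2=\log\Upsilon_T+\int_0^T\Psi_0(f_s)dA_s$. By Proposition \ref{bounded} and \eqref{tau}, the positive part of the last integral has $\Q$-expectation at most $Ck^{3/2}(1+C_\Q)$. Theorem \ref{main} is proved. \qed

\section{Optimality of the exponents}\label{examples}

We prove Theorem \ref{sharp}, with $T=1$.

\subsection{Continuous prices}

Let $B^n$ be Brownian motions and $\eta_n$ standard Gaussian variables, all independent. Let $\G$ be generated by the $B^n$, with the $\eta_n$ known at time $0$. Let $\F$ be generated by the processes $W^n_t=B^n_t+t\eta_n$.

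Put $\gamma^n_t=\eta_n-W^n_t/(1+t)$. For fixed $t$, these variables are independent centered Gaussians of variance $1/(1+t)$, independent of $\mathcal F_t$. The innovations $I^n=B^n+\int\gamma^ndt$ are independent Brownian motions generating $\F$. So every $\F$ local martingale has the form $M=M_0+\sum H^n\bu I^n$.

After localization, $\sum H^n\gamma^n$ converges in $L^2(d\PP\,dt)$ and is the drift rate of $M$ in $\G$. Moreover $\E\int_0^1(\gamma^M)^2d\langle M\rangle\le\log2$. All $\F$ adapted counting processes are predictable, so $\nu'=\nu$ for every mark system. Thus Condition \ref{cond} holds with $\Q=\PP$.

Finally, take $V^k=\cE(\sum_{n\le k}\gamma^n\bu I^n)$. Then $\log V_1^k$ is a sum of $k$ independent identically distributed variables with mean $\frac12\log2$. This proves part 1.

\subsection{One date with jumps}

Let $k\ge2$, and let $e_1,\dots,e_k$ be the canonical basis of $\R^k$. Let $\nu$ be the uniform law on the points $x=(se_i+s'e_j)/2$, with $i<j$ and $s,s'=\pm1$. Let $\theta$ be uniform on $\{-1,1\}^k$. Then $\theta\cdot x\in\{-1,0,1\}$. With $\beta=1/(2\sqrt k)$, define $\nu'=y_\theta\,\nu$ by
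\[
y_\theta(x)=1-(1-2\beta)ss'\theta_i\theta_j+\beta\,\theta\cdot x .
\]
This density equals $\beta$, $2-2\beta$, $3\beta$ according as $\theta\cdot x=-1,0,1$. So $\nu'$ is a probability equivalent to $\nu$, and $\E y_\theta=1$.

\begin{Lemma}\label{onedate}
Let $\mathbb V$ be a space of $\nu$-centered functions of dimension at most $d$. There is a constant $C_d$, depending only on $d$, such that
\[
\E\max_{f\in\mathbb V,\,f>-1}\int\log(1+f)\,d\nu'\le C_d/k^2 .
\]
\end{Lemma}

\begin{proof}
For fixed $h$, the variable $D(h)$ is a polynomial of degree two in $\theta$. The functions $ss'\ind_{\{(i,j)\}}$ are orthogonal in $L^2(\nu)$, with squared norm $2/(k(k-1))$. The coordinates of $x$ are orthogonal, with squared norm $1/(2k)$. Bessel's inequality gives $\E D(h)^2\le5k^{-2}\int h^2d\nu$. By (R5), with $p=2d+2$,
\[
\|D(h)\|_p\le C_d\,k^{-1}\|h\|_{L^2(\nu)} .
\]

Put $\psi(u)=\log(1+u)$ for $u\ge0$ and $\psi(u)=u-u^2/2$ for $-1\le u\le0$. With $\Phi(u)=u^2/(1+|u|)$ as before,
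\[
\log(1+u)\le\psi(u)\le u-\tfrac12\Phi(u),\qquad|\psi(u)-\psi(v)|^2\le8\Phi(u-v).
\]
Hence $\int\log(1+f)d\nu'\le D(\psi(f))-\frac12\int\Phi(f)d\nu$.

The set $\mathbb B_m=\{f\in\mathbb V:\int\Phi(f)d\nu\le m\}$ is the unit ball of a norm $|\cdot|_m$. For $f,g\in\mathbb B_m$ with $f,g\geq-1$, convexity of $\Phi$ gives $\|\psi(f)-\psi(g)\|^2_{L^2(\nu)}\le Cm|f-g|_m$. The set of these $f$ has $2^{-i}$-nets of cardinality at most $(C2^i)^d$. Let $Y_m$ be the supremum of $|D(\psi(f))|$ over it. Chaining along the nets gives
\[
\|Y_m\|_p\le C_d\frac{\sqrt m}k\sum_{i\ge0}2^{id/p-i/2}\le C_d\frac{\sqrt m}{k}.
\]
With $m_i=2^i/k^2$, the maximum in the statement is at most $Y_{m_0}+\sum_{i\ge0}(Y_{m_{i+1}}-m_i/2)^+$. Since $\E(Y-a)^+\le\E Y^p/a^{p-1}$, its expectation is at most $C_dk^{-2}\sum_i2^{-i(p/2-1)}$.
\end{proof}

\subsection{Infinitely many dates}

We may suppose that $u_k\ge1$. Put $a_k=(u_k/k^{3/2})^{1/2}$, and choose an infinite set $\mathcal K$ of integers $k\geq2$ with $\sum_{k\in\mathcal K}a_k<\infty$. Take dates $t_1<t_2<\cdots$ increasing to $1$. Divide them into consecutive blocks, with one block of $n_k=\lceil a_kk^2\rceil$ dates for each $k\in\mathcal K$.

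To each date $t_l$ of block $k$, attach an independent pair $(\theta_l,x_l)$ as above: given $\theta_l$, the point $x_l$ has law $y_{\theta_l}\nu$. Let $\F$ reveal $x_l$ at time $t_l$, and let $\G=\F\vee\sigma(\theta_l:l\ge1)$. Each $x_l$ has the uniform law $\nu$.

\medskip\noindent\textit{Full viability.}
It suffices to find a $\G$ deflator for every nonnegative $d$-dimensional $\F$ local martingale $X$. Such an $X$ moves only at the dates $t_l$. Given $x_1,\dots,x_{l-1}$, the components of $\Delta_{t_l}X$ span a space $\mathbb V_l$ of centered functions of $x_l$. This space is independent of $\theta_l$.

Let $f_l$ be the maximizer in Lemma \ref{onedate} for $\mathbb V_l$. It is interior, because $y_{\theta_l}>0$. Thus $\int v/(1+f_l)\,d\nu'=0$ for $v\in\mathbb V_l$, and consequently $\int(1+f_l)^{-1}d\nu'=1$. Put $Z_t=\prod_{t_l\le t}(1+f_l(x_l))^{-1}$. Then $Z$ and $ZX$ are nonnegative $\G$ martingales on $[0,1)$. Extended by their limits, they are local martingales on $[0,1]$, as one sees by stopping at first passage times.

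By Lemma \ref{onedate}, $-\E\log Z_t\le C_d\sum_{k\in\mathcal K}n_k/k^2<\infty$ for all $t<1$. Also $\E\log^+Z_t\le1$. Fatou's lemma gives $Z_1>0$. So $Z$ is a deflator.

\medskip\noindent\textit{The growth.}
Consider the $k$-dimensional $\F$ martingale whose jumps are the $x_l$ of block $k$. The wealth $V^k=\prod(1+\theta_l\cdot x_l/2)$, taken over this block, belongs to $\cV_k^1$. Each factor equals $3/2$ with probability $3\beta/4$, equals $1/2$ with probability $\beta/4$, and equals $1$ otherwise.

Hence $\log V^k_1$ has mean $\frac14n_k\beta\log(27/16)$ and variance at most $n_k\beta$. Since $n_k\beta\ge a_kk^{3/2}/2=u_k/(2a_k)$, Chebyshev's inequality gives $u_k^{-1}\log V_1^k\to\infty$ in probability along $\mathcal K$. Theorem \ref{sharp} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AFK} B. Acciaio, C. Fontana, C. Kardaras, Arbitrage of the first kind and filtration enlargements in semimartingale financial models, \emph{Stochastic Process. Appl.} 126 (2016), 1761--1784.
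\bibitem{ACDJ} A. Aksamit, T. Choulli, J. Deng, M. Jeanblanc, Non-arbitrage up to random horizon for semimartingale models, arXiv:1310.1142.
\bibitem{ADI} S. Ankirchner, S. Dereich, P. Imkeller, The Shannon information of filtrations and the additional logarithmic utility of insiders, \emph{Ann. Probab.} 34 (2006), 743--778.
\bibitem{Bo} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.
\bibitem{BS} W. Brannath, W. Schachermayer, A bipolar theorem for $L^0_+(\Omega,\mathcal F,\mathbb P)$, \emph{S\'eminaire de Probabilit\'es} XXXIII (1999), 349--354.
\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{KK} I. Karatzas, C. Kardaras, The num\'eraire portfolio in semimartingale financial models, \emph{Finance Stoch.} 11 (2007), 447--493.
\bibitem{KW} J. Kiefer, J. Wolfowitz, The equivalence of two extremum problems, \emph{Canad. J. Math.} 12 (1960), 363--366.
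\bibitem{Kr} J.-L. Krivine, Constantes de Grothendieck et fonctions de type positif sur les sph\`eres, \emph{Adv. Math.} 31 (1979), 16--30.
\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
\bibitem{S1} S. Song, Drift operator in a market affected by the expansion of information flow: a case study, arXiv:1207.1662.
\bibitem{S2} S. Song, Drift operator in a viable expansion of information flow, arXiv:1505.03766.
\bibitem{S3} S. Song, Martingale representation processes and applications in the market viability under information flow expansion, \emph{ESAIM Proc. Surveys} 56 (2017), 111--135.
\bibitem{TS} K. Takaoka, M. Schweizer, A note on the condition of no unbounded profit with bounded risk, \emph{Finance Stoch.} 18 (2014), 393--405.
\end{thebibliography}

\end{document}
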